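\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\comp}{\mathrm{comp}}

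\title{Handle operations and field theories in brane topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the brane product and coproduct over any field and without a connectivity assumption, and prove the Frobenius relations for them.
For a nilpotent target with finite dimensional rational homotopy, we extend them in characteristic zero to all $(k+1)$-dimensional cobordisms.
The composite of two operations is, up to sign, the operation of the glued cobordism if the degrees agree, and is zero otherwise.
The brane operations belong to a positive boundary TQFT exactly when $k=1$, or $k=2$ and the target has no odd rational homotopy, or the target is rationally trivial.
\end{abstract}

\section{Introduction}

String topology began with the product of Chas and Sullivan \cite{CS} on the homology of the free loop space of a closed oriented manifold.
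By the work of Cohen and Godin \cite{CG}, this product and the loop coproduct generate a two-dimensional topological quantum field theory (TQFT).
It is defined on \emph{positive boundary} cobordisms, those in which every component meets both the incoming and the outgoing end.
Both operations were carried over to simply connected Gorenstein spaces by F\'elix and Thomas \cite{FT}, and a field theory for classifying spaces is due to Chataur and Menichi \cite{CM}.

On the sphere space $S^kM=\mathrm{Map}(S^k,M)$ there is the brane product of Sullivan and Voronov \cite{CHV}; see \cite{GTZ} for a chain level version.
For a Poincar\'e duality space $M$, Bianchi \cite{Bi} organized into a field theory the operations on $H_*(M^X)$ that arise by attaching cells of dimension at most one to $X$.

A coproduct on $H_*(S^kM)$ requires a cell of dimension $k$.
It was found by Wakatsuki \cite{Wa}, whose construction we recall.
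For closed oriented $k$-manifolds $S$ and $T$ there are pullback squares
\begin{equation}\label{eq:squares}
\xymatrix{
M^S\times M^T\ar[d] & M^S\times_MM^T\ar[l]_-\incl\ar[r]^-\comp\ar[d] & M^{S\#T}\ar[d]\\
M\times M & M\ar[l]_-\Delta\ar[r]^-c & S^{k-1}M,
}
\end{equation}
where $c$ is the inclusion of the constant maps.
Shriek maps for $\Delta$ and $c$ give the product $\mu_{S,T}=\comp_*\incl^!$ and the coproduct $\delta_{S,T}=\incl_*\comp^!$.
They lower degrees by the Gorenstein dimensions $m=\dim M$ and $\bar m=\dim\Omega^{k-1}M$.
Wakatsuki's main theorem \cite[Theorem 1.5]{Wa} says that they satisfy the relations of a commutative Frobenius algebra.
It has three hypotheses: the field $\K$ has characteristic zero, $M$ is $k$-connected, and $\pi_*(M)\otimes\K$ is finite dimensional.
He later computed a nonzero composite of the two operations \cite{Wa2}.
He also defined a different, non-symmetric coproduct for simply connected Poincar\'e duality spaces \cite{Wa3}.

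We first replace the three hypotheses by the Gorenstein condition itself.
For a pointed space $F$, put $\D(F)=\Ext_{C_*(\Omega F)}(\K,C_*(\Omega F))$.
For $j\geq1$, we call a connected space $M$ \emph{$j$-Gorenstein} if $\D(\Omega^{j-1}M)$ is one-dimensional and $\pi_1(M)$ acts trivially on it.

\begin{theorem}\label{thm:frob}
Let $\K$ be any field, $k\geq1$, and $M$ a connected countable CW complex.
\begin{enumerate}
\item If $M$ is $1$-Gorenstein, the brane product is defined, associative and commutative.
\item If $M$ is $k$-Gorenstein, the brane coproduct is defined, coassociative and cocommutative.
\item If both conditions hold, the two operations are Frobenius compatible.
\end{enumerate}
The relations hold with the signs of \cite{Wa}, displayed in \eqref{eq:relations}.
Under the hypotheses of \cite{Wa}, the operations are the ones defined there.
\end{theorem}

For instance, this applies to $k=2$ and $M=BG$ over every field, where $G$ is a compact connected Lie group.
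In characteristic zero, the next theorem shows that for nilpotent spaces no connectivity is needed, while the finiteness assumption is necessary.
Nilpotent spaces are always connected and of finite type.
We write $r_n$ for the rank of $\pi_n(M)$, meaning the Hirsch length if $n=1$, and put $r_0=0$.

\begin{theorem}\label{thm:criterion}
Let $\K$ have characteristic zero and let $M$ be nilpotent.
If $\sum r_n<\infty$, then $M$ is $j$-Gorenstein for every $j\geq1$.
If $\sum r_n=\infty$ and $k\geq2$, then $c\colon M\to S^{k-1}M$ has no nonzero shriek class in any degree.
\end{theorem}

The product and the coproduct correspond to the attachment of a $1$-handle and of a $k$-handle.
The Frobenius relations only express what happens when a handle is reversed or two disjoint handles are interchanged.
For $k\geq2$ they say nothing about the cancellation of handles, or about handles of other indices.
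Our main result assigns an operation to every cobordism and determines all composites.
Put
\begin{equation}\label{eq:w}
w(n)=\begin{cases} n&(n\geq1\text{ odd})\\ 1-n&(n\geq2\text{ even})\\ 0&(n\leq0),\end{cases}
\qquad m_j=\sum_n r_n\,w(n+1-j)\quad(j\geq0).
\end{equation}
We will see that $m_1=m$ and $m_k=\bar m$.
Cobordisms are smooth, compact, oriented and of dimension $k+1$.

\begin{theorem}\label{thm:gluing}
Let $\K$ have characteristic zero and let $M$ be nilpotent with $\sum r_n<\infty$.
Every cobordism $W\colon S\to S'$ has an operation
\[
Z(W)\colon H_*(M^S)\to H_{*-d(W)}(M^{S'}),\qquad d(W)=\sum_j m_j\dim H^j(W,S;\Q),
\]
defined up to sign, with the following properties.
\begin{enumerate}
\item It depends only on the diffeomorphism class of $W$ relative to the boundary.
Mapping cylinders give the induced maps, and disjoint unions give tensor products.
\item A $1$-handle gives the brane product, and a $k$-handle gives the brane coproduct.
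\item For $W\colon S\to S'$ and $W'\colon S'\to S''$,
\[
Z(W')\circ Z(W)=\begin{cases}\pm Z(W'\circ W)&\text{if }d(W'\circ W)=d(W)+d(W'),\\ 0&\text{otherwise.}\end{cases}
\]
The first case occurs if and only if the connecting map
$\partial^j\colon H^j(W,S;\Q)\to H^{j+1}(W',S';\Q)$
vanishes for every $j\geq0$ with $r_j+r_{j+2}+r_{j+4}+\cdots>0$.
\end{enumerate}
\end{theorem}

Throughout, $\pm$ stands for a single sign for the whole map. We do not normalize these signs.

\begin{corollary}\label{cor:relations}
Keep the hypotheses of Theorem \ref{thm:gluing}.
\begin{enumerate}
\item If $W$ is decomposed into handles, $h_j$ of them of index $j$, then the composite of their operations is $\pm Z(W)$ when $\sum h_jm_j=d(W)$, and zero otherwise.
Hence any two composites of the same degree with the same underlying cobordism agree up to sign.
\item For every $k$, the operations form a TQFT up to sign on all positive boundary cobordisms between disjoint unions of rational homology $k$-spheres.
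\end{enumerate}
\end{corollary}

There is also a version for families of cobordisms, Proposition \ref{prop:families}.

One may ask whether a better choice of operations would avoid the second case in Theorem \ref{thm:gluing} (3).
We answer this for a weak notion of field theory.
A \emph{projective theory} assigns to each positive boundary cobordism $W\colon S\to S'$ a linear map $H_*(M^S)\to H_*(M^{S'})$, defined up to a nonzero scalar.
We require only that it be invariant under diffeomorphisms relative to the boundary, respect gluing, and send mapping cylinders to the induced maps.

\begin{theorem}\label{thm:tqft}
Under the hypotheses of Theorem \ref{thm:gluing}, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Z(W'\circ W)=\pm Z(W')\circ Z(W)$ for all composable positive boundary cobordisms.
\item Some projective theory assigns the brane product to every $1$-handle.
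\item Either $k=1$; or $k=2$ and $r_n=0$ for all odd $n$; or $k\geq3$ and $r_n=0$ for all $n$.
\end{enumerate}
\end{theorem}

Thus $\Sigma\mapsto H_*(\mathrm{Map}(\Sigma,BG);\Q)$ is a three-dimensional positive boundary TQFT, up to sign, for every compact connected Lie group $G$.
That $2$-cells should be allowed for the target $BG$ was suggested in \cite[Section 1]{Bi}.
Field theories for targets with finite total homotopy are due to Quinn \cite{Qu}, and we use his weights for finite homotopy groups.
Kim \cite{Ki} has a related construction by integrals of finite dimensional bisemisimple Hopf algebras.

The idea of the proof of Theorem \ref{thm:gluing} is to decompose the target by its Postnikov tower, instead of decomposing the cobordism into handles.
Then no independence of a handle decomposition has to be proved, and gluing reduces to a statement about complexes of abelian groups.

Section \ref{sec:shriek} sets up shriek maps by means of local systems.
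Theorem \ref{thm:frob} is proved in Section \ref{sec:handles}, except for one sign which is postponed to Section \ref{sec:sign}.
Section \ref{sec:abelian} treats complexes of abelian groups, and Section \ref{sec:operations} proves Theorems \ref{thm:criterion} and \ref{thm:gluing}.
Examples are in Section \ref{sec:examples}, and Theorem \ref{thm:tqft} is proved in Section \ref{sec:tqft}.

\tableofcontents

\section{Construction of shriek maps by local systems}\label{sec:shriek}

The Eilenberg--Moore isomorphism used in \cite{FT,Wa} can fail when $S^{k-1}M$ is not simply connected, so we work with local systems.
This approach to umkehr maps is well known \cite{MS,CK,La}.
The groups below form a bivariant theory in the sense of \cite{FM}, and $\D(F)$ is the $\K$-linear form of Klein's dualizing spectrum \cite{Kl}; see also \cite{FHT88,DGI}.

Pullbacks, fibers, limits and colimits of spaces and complexes are meant in the homotopy sense.
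A \emph{local system} on $B$ is a functor from the $\infty$-groupoid $B$ to the derived $\infty$-category of $\K$.
If $B$ is connected, this is the same as a dg module over $C_*(\Omega B)$.
For $f\colon E\to B$, the functor $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$.
They take chains and cochains on the fibers, and commute with base change.

\begin{definition}
A \emph{shriek class} of degree $d$ for $f\colon E\to B$ is an element of
$\Sh^d(f)=H^d(B;f_!\K)$, that is, a homotopy class of maps $\alpha\colon\K_B\to f_!\K_E[d]$.
Taking homology over $B$ gives the \emph{shriek map} $\alpha^!\colon H_*(B)\to H_{*-d}(E)$.
\end{definition}

For $g\colon B'\to B$, the pullback $g^*\alpha$ is a shriek class for $E\times_BB'\to B'$.
If $\beta$ is a shriek class for $E'\to E$, then $\beta\cdot\alpha=f_!(\beta)\circ\alpha$ is one for $E'\to B$.
We use three formal properties.
\begin{enumerate}[label={\rm(S\arabic*)}]
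\item The product is associative and commutes with pullback, and $(\beta\cdot\alpha)^!=\beta^!\alpha^!$.
\item If $\alpha\in\Sh^d(f)$ and $\alpha'\in\Sh^{d'}(g)$, then
$f^*\alpha'\cdot\alpha=(-1)^{dd'}g^*\alpha\cdot\alpha'$.
\item If $\tilde g\colon E\times_BB'\to E$ is the projection, then $\alpha^!g_*=\tilde g_*(g^*\alpha)^!$.
\end{enumerate}
In (S2), the chains on the fibers of $E\times_BB'\to B$ form $f_!\K\otimes g_!\K$, and the two sides are the two ways to factor $\alpha\otimes\alpha'$.

For a space $F$ with base point $x\colon *\to F$, we have $\D(F)=\Sh^*(x)$.
This depends only on the component of $x$.
We call $F$ \emph{Gorenstein of dimension $d$} if $\D(F)$ is one-dimensional and lies in degree $d$.

For $j\geq1$, let $c_j\colon M\simeq M^{D^j}\to S^{j-1}M$ be the restriction, so that $c_1=\Delta$ and $c_k=c$.
It is a section of the evaluation $\mathrm{ev}\colon S^{j-1}M\to M$.
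By base change, the stalks of $\mathrm{ev}_*(c_j)_!\K$ have cohomology $\D(\Omega^{j-1}M)$.
This defines the action of $\pi_1(M)$ used in the introduction.
Since $\Sh^*(c_j)=H^*(M;\mathrm{ev}_*(c_j)_!\K)$, we obtain the following.

\begin{lemma}\label{lem:section}
If $\D(\Omega^{j-1}M)=0$, then $\Sh^*(c_j)=0$.
If $\Omega^{j-1}M$ is Gorenstein of dimension $d$, then $\Sh^{<d}(c_j)=0$, and restriction to the fiber of $\mathrm{ev}$ identifies $\Sh^d(c_j)$ with the $\pi_1(M)$-invariants of $\D(\Omega^{j-1}M)$. \qed
\end{lemma}

So a $j$-Gorenstein space has a nonzero class $\sigma_j\in\Sh^d(c_j)$, unique up to a scalar.
The next proposition compares it with the classes of \cite{FT,Wa}.

\begin{proposition}\label{prop:compare}
Let $B$ be simply connected, and let the fiber of $f\colon E\to B$ have homology of finite type. Then
\[
\Sh^*(f)\cong\Ext^*_{C^*(B)}(C^*(E),C^*(B)).
\]
If the Eilenberg--Moore map for the pullback along $g\colon B'\to B$ is an isomorphism, it identifies the dual of $(g^*\alpha)^!$ with $\mathrm{Tor}(\alpha,\mathrm{id})$.
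\end{proposition}

\begin{proof}
The contravariant functor $\Phi(\cN)=\RHom(\cN,\K_B)$ takes values in $C^*(B)$-modules, and $\Phi(f_!\K)=C^*(E)$.
The map
\[
\RHom(\K_B,\cN)\to\RHom_{C^*(B)}(\Phi(\cN),C^*(B))
\]
is an equivalence for $\cN=\K_B$.
It is therefore one for each truncation $\tau_{\leq n}f_!\K$, which is a finite extension of shifts of $\K_B$.
Now $f_!\K=\lim\tau_{\leq n}f_!\K$.
Also $\Phi(f_!\K)=\colim\Phi(\tau_{\leq n}f_!\K)$, since $\Phi(\tau_{>n}f_!\K)$ has cohomology only in degrees greater than $n$.
This gives the isomorphism.

The Eilenberg--Moore map is the value at $f_!\K$ of the natural transformation
$\Phi(\cN)\otimes^L_{C^*(B)}C^*(B')\to\RHom(g^*\cN,\K_{B'})$.
The last assertion is its naturality with respect to $\alpha$.
\end{proof}

\section{Definition of handle operations and proof of Theorem \ref{thm:frob}}\label{sec:handles}

Let $M$ be $j$-Gorenstein, and let $W\colon S\to S'$ consist of one $j$-handle with parametrized core.
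Then $W\simeq S\cup D^j$, so $M^W\to M^S$ is the pullback of $c_j$ along the restriction $a\colon M^S\to S^{j-1}M$ to the attaching sphere.
Write $\out\colon M^W\to M^{S'}$ for the other restriction.

\begin{definition}\label{def:handle}
The \emph{operation of the handle} is
$\out_*\circ(a^*\sigma_j)^!\colon H_*(M^S)\to H_{*-|\sigma_j|}(M^{S'})$.
For $j=1$ it is called the \emph{brane product}, and for $j=k$ the \emph{brane coproduct}.
\end{definition}

The trace of a connected sum is homotopy equivalent to $S\vee T$.
Read in the two directions, it gives the two squares of \eqref{eq:squares}.
The same holds for the connected sum of a manifold with itself, as in \cite[Section 4]{Wa}.
By Proposition \ref{prop:compare} we thus recover Wakatsuki's operations, which are also defined up to the choice of a generator.

\begin{lemma}\label{lem:sign}
If $M$ is a countable $j$-Gorenstein complex, a reflection of $D^j$ multiplies $\sigma_j$ by $(-1)^{|\sigma_j|}$.
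\end{lemma}

The proof is given in Section \ref{sec:sign}.
Put $m=|\sigma_1|$ and $\bar m=|\sigma_k|$, and let $\tau$ denote the maps induced by interchanging $S$ and $T$.
With the Koszul convention for tensor products of maps, Theorem \ref{thm:frob} asserts
\begin{equation}\label{eq:relations}
\begin{aligned}
\mu_{S\#T,U}(\mu_{S,T}\otimes1)&=(-1)^m\mu_{S,T\#U}(1\otimes\mu_{T,U}),\\
(\delta_{S,T}\otimes1)\delta_{S\#T,U}&=(-1)^{\bar m}(1\otimes\delta_{T,U})\delta_{S,T\#U},\\
\delta_{S,T\#U}\,\mu_{S\#T,U}&=(-1)^{m\bar m}(1\otimes\mu_{T,U})(\delta_{S,T}\otimes1),\\
\mu_{T,S}\,\tau=(-1)^m\tau\mu_{S,T},&\qquad \delta_{T,S}\,\tau=(-1)^{\bar m}\tau\delta_{S,T},
\end{aligned}
\end{equation}
together with the mirror image of the third line.

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Attach an $i$-handle and a $j$-handle to disjoint regions of a manifold $X$.
Let $W_1$ and $W_2$ be their separate traces and $W$ their joint trace.
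Then $M^W=M^{W_1}\times_{M^X}M^{W_2}$.
By (S1) and (S3), performing the two operations in either order gives $\out_*$ composed with the shriek map of a class for $M^W\to M^X$.
The two classes are the two products in (S2), so they differ by $(-1)^{|\sigma_i||\sigma_j|}$.
The cases $(i,j)=(1,1)$, $(k,k)$ and $(1,k)$ give the first three lines of \eqref{eq:relations} and the mirror image.

Interchanging $S$ and $T$ reverses the core of the $1$-handle.
It also reverses the orientation of the neck $S^{k-1}\subset S\#T$, which bounds the core of the $k$-handle.
So the last line follows from Lemma \ref{lem:sign}.
\end{proof}

\section{Construction of shriek classes for complexes of abelian groups}\label{sec:abelian}

From here to the end of Section \ref{sec:tqft}, the field $\K$ has characteristic zero.

Let $\pi$ be a finitely generated abelian group of rank $r$, let $n\geq1$, and put $R=C_*(\Omega K(\pi,n))$.
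If $n$ is odd, $R$ is quasi-isomorphic to $\K[\pi]$ (for $n=1$) or to a polynomial algebra on $r$ generators of degree $n-1$.
Then $\K$ is a perfect $R$-module, by the Koszul resolution.
If $n$ is even, $R$ is quasi-isomorphic to an exterior algebra on $r$ generators of degree $n-1$.
This algebra is self-injective, and $\Ext_R(\K,N)$ is the socle of $N$ for every free module $N$.
In both cases $K(\pi,n)$ is Gorenstein of dimension $r\,w(n)$.

We need a multiplicativity statement of the kind found in \cite{FHT88,Kl}.

\begin{lemma}\label{lem:mult}
Let $F=K(\pi,n)\xrightarrow{i}E\xrightarrow{p}B$ be a fibration of pointed connected spaces such that $i$ is injective on $\pi_n$.
Then $\beta\otimes\alpha\mapsto\beta\cdot p^*\alpha$ is an isomorphism $\D(F)\otimes\D(B)\to\D(E)$.
\end{lemma}

\begin{proof}
Let $y$ and $b$ be the base points of $F$ and $B$, let $q\colon F\to*$, and put $\cN=y_!\K$.
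The map $p^*b_!q_*\cN=i_!q^*q_*\cN\to i_!\cN$ has an adjoint
$\theta\colon b_!q_*\cN\to p_*i_!\cN$.
Since $q_*\cN$ has one-dimensional cohomology $\D(F)$, the map of the lemma is $H^*(B;\theta)$.
It suffices to show that $\theta$ is an equivalence.
Its stalk at $b$ is the case $Q=\Omega B$ of the comparison map
\begin{equation}\label{eq:assembly}
\colim_{g\in Q}C^*(F;g\cN)\to C^*(F;\cN_Q),\qquad \cN_Q=\colim_{g\in Q}g\cN,
\end{equation}
where $g\cN$ is the transport of $\cN$ along the loop $g$.
If $n$ is odd, $C^*(F;-)$ preserves colimits because $\K$ is perfect, and we are done.

Let $n$ be even. By exactness, \eqref{eq:assembly} is an equivalence for each finite subcomplex $Q\subset\Omega B$.
For any subcomplex $Q$, the $R$-module $\cN_Q$ consists of the chains on the restriction to $Q$ of the principal $\Omega F$-fibration $\Omega E\to\Omega B$.
The map $H_*(\Omega F)\to H_*(\Omega E)$ is injective by the Milnor--Moore theorem.
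Hence $H_*(\cN_Q)$ is free over $H_*(\Omega F)$ by the Leray--Hirsch theorem, and $H^*(F;\cN_Q)$ is its socle.
Homology and socle commute with filtered colimits, so \eqref{eq:assembly} is an equivalence for $Q=\Omega B$.
\end{proof}

In the rest of this section, a \emph{complex} is a perfect complex of abelian groups, and a \emph{triangle} is a cofiber sequence of complexes.
A complex $C$ has an underlying space $\Omega^\infty C\simeq\prod_{n\geq0}K(H_nC,n)$.
Write $\D(C)=\D(\Omega^\infty C)$.
By Lemma \ref{lem:mult}, this is a line in degree
\[
w(C)=\sum_n w(n)\rk H_nC.
\]
A triangle $C'\to C\xrightarrow{p}C''$ gives a fiber sequence of spaces, and hence a product
\[
\D(C')\otimes\D(C'')\to\D(C),\qquad \gamma'*\gamma''=\gamma'\cdot p^*\gamma''.
\]
It is associative for filtered complexes by (S1).
For direct sums it is graded commutative by (S2), and an isomorphism by repeated use of Lemma \ref{lem:mult}.

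Complete a commutative square $(C_{ab})_{1\leq a,b\leq2}$ to a $3\times3$ diagram by taking cones.
For any classes $\gamma_{ab}\in\D(C_{ab})$ at the four corners, we have
\begin{equation}\label{eq:nine}
(\gamma_{11}*\gamma_{13})*(\gamma_{31}*\gamma_{33})=\pm(\gamma_{11}*\gamma_{31})*(\gamma_{13}*\gamma_{33})
\quad\text{in }\D(C_{22}).
\end{equation}
Indeed, let $P$ be the pushout of $C_{12}\leftarrow C_{11}\to C_{21}$.
The filtration $C_{11}\to P\to C_{22}$ has quotients $C_{11}$, $C_{13}\oplus C_{31}$ and $C_{33}$, so \eqref{eq:nine} follows from associativity and commutativity.

The \emph{defect} of a triangle is $w(C')+w(C'')-w(C)$.
By the long exact sequence it equals
\begin{equation}\label{eq:defect}
\sum_n\bigl(w(n)+w(n+1)\bigr)\rk(H_{n+1}C''\to H_nC').
\end{equation}
The coefficient is $1$ for $n=0$, is $2$ for even $n>0$, and is $0$ otherwise.
In particular the defect is never negative.

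\begin{proposition}\label{prop:linear}
There are generators $\gamma_C\in\D(C)$, defined up to sign and invariant up to sign under equivalences, such that for every triangle
\[
\gamma_{C'}*\gamma_{C''}=\begin{cases}\pm\gamma_C&\text{if the defect is zero,}\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
If the defect is not zero, the product lies in a degree where $\D(C)$ vanishes.
We construct the generators and prove the first case in four steps.

\emph{Step 1: complexes $J$ with finite homology.}
Here $\D(J)$ is the line of invariants in $\K[H_1J]$.
The sum of the coefficients of $\gamma\in\D(J)$ is $\lambda(\gamma)=\gamma^![0]\in H_0(*)=\K$.
Define $\gamma_J$ by
\[
\lambda(\gamma_J)=\prod_{n\geq1}|H_nJ|^{(-1)^{n-1}}.
\]
Let $J'\to J\to J''$ be a triangle of such complexes, with $\partial\colon H_1J''\to H_0J'$.
Then $(p^*\gamma_{J''})^![0]$ is $\lambda(\gamma_{J''})$ times the average of the classes $[\partial g]$, $g\in H_1J''$.
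The map $\gamma_{J'}^!$ vanishes on all components but that of the base point. Therefore
\[
\lambda(\gamma_{J'}*\gamma_{J''})=\lambda(\gamma_{J'})\lambda(\gamma_{J''})/|\im\partial|.
\]
This is $\lambda(\gamma_J)$, by the exact sequence $\cdots\to H_1J'\to H_1J\to H_1J''\to\im\partial\to0$.

\emph{Step 2: free complexes}, by which we mean finite sums of shifts $\Z[n]$.
We normalize $\gamma=\gamma_{\Z[n]}$ as follows.
For $n\leq0$, require $\gamma^![0]=1$.
For odd $n\geq1$, require that $\gamma^!$ send the Hurewicz generator of $H_n(K(\Z,n))$ to $1$; this is possible by the Koszul resolution.
For even $n\geq2$, require that the pullback of $\gamma$ to the base point be the Hurewicz generator of $H_{n-1}(K(\Z,n-1))$, which spans the socle.
For a free complex, take the product of these classes over a homogeneous basis.
A change of basis acts on the line $\D(C)$ by a sign, since $GL_r(\Z)$ is generated by involutions.

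We check the formula for two kinds of triangles.
The first is $\Z[n]\to0\to\Z[n+1]$ with $n$ odd or negative.
The shriek map of the product is the composite $H_0(*)\to H_{w(n)}(\Omega^\infty\Z[n])\to H_0(*)$, and this is $\pm1$ by the normalizations.

The second is $\Z[n]\xrightarrow{q}\Z[n]\xrightarrow{p}\Z/q[n]$ with $q\geq1$.
The case $n\leq0$ is clear.
For $n\geq1$, let $f$ be the self-map of $K(\Z,n)$ given by $q$, and put $t=p^*\gamma_{\Z/q[n]}$.
The composite of $t$ with the counit $f_!\K\to\K$ is $q^{(-1)^{n-1}}$.
If $n$ is odd, both $f_*t^!$ and $f_*$ are multiplication by $q$ on $H_n$, so $t^!$ is the identity there.
If $n$ is even, the pullback of $\gamma\cdot t$ to the base point is $\pm q^{-1}(\Omega f)_*$ applied to the Hurewicz generator, and this is again a Hurewicz generator.
In both cases $\gamma\cdot t=\pm\gamma$.

By the Smith normal form, Step 1 and \eqref{eq:nine}, it follows that
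\begin{equation}\label{eq:isogeny}
\gamma_{C_0}*\gamma_{C_1/C_0}=\pm\gamma_{C_1}
\end{equation}
for each rational equivalence $C_0\to C_1$ of free complexes. Here and below a quotient denotes the cone.

\emph{Step 3: arbitrary complexes.}
Choose a rational equivalence $C_1\to C$ with $C_1$ free, and put $\gamma_C=\gamma_{C_1}*\gamma_{C/C_1}$.
By \eqref{eq:isogeny}, Step 1 and associativity, this changes only by a sign if we precompose with a rational equivalence $C_0\to C_1$ of free complexes.
Any two choices have such a common refinement: intersect their images in $H_*C$, and note that maps out of free complexes are determined up to homotopy by their effect on homology.
So $\gamma_C$ is well defined up to sign.
Taking for $C_1$ a direct summand of $C$ shows that $\gamma_C\neq0$.

\emph{Step 4: a triangle of defect zero.}
Choose integral classes forming rational bases of $H_*C'$ and $H_*C$, such that each basis element of $H_*C'$ is sent to zero or to a basis element, with distinct nonzero images.
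They give a square of complexes that commutes up to homotopy.
Choosing a homotopy and taking cones, we get a rational equivalence from a triangle $C_1'\to C_1\to C_1''$ of free complexes to the given triangle.
The free triangle is a sum of triangles of the forms
\[
\Z[n]\xrightarrow{=}\Z[n]\to0,\qquad 0\to\Z[n]\xrightarrow{=}\Z[n],\qquad \Z[n]\to0\to\Z[n+1].
\]
By \eqref{eq:defect}, the last form occurs only with $n$ odd or negative.
So the formula holds for the free triangle by Step 2 and \eqref{eq:nine}.
It holds for the triangle of cones $C'/C_1'\to C/C_1\to C''/C_1''$ by Step 1.
Applying \eqref{eq:nine} once more, with the definition in Step 3, gives it for $C'\to C\to C''$.
\end{proof}

\section{Definition of the operations for cobordisms and proof of Theorems \ref{thm:criterion} and \ref{thm:gluing}}\label{sec:operations}

Let $M$ be nilpotent with $\sum r_n<\infty$.
Take a Postnikov section $M\to M'$ in a degree at least $k+1$ above which all homotopy groups are finite.
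For a finite complex $X$ of dimension at most $k+1$, the fibers of $M^X\to (M')^X$ are nonempty and connected, with finite homotopy groups.
So they are $\K$-acyclic, and the same holds for relative mapping spaces.
Replacing $M$ by $M'$ therefore changes none of the homology groups, groups of shriek classes or handle operations under consideration.
We make this replacement, and fix a principal refinement of the Postnikov tower,
\[
M=M_N\to\cdots\to M_0=*,\qquad M_a=\text{fiber of }\kappa_a\colon M_{a-1}\to K(G_a,n_a+1).
\]
Here $1\leq n_1\leq\cdots\leq n_N$, each $G_a$ is finitely generated abelian, and $G_a\to\pi_{n_a}(M_a)$ is injective.

For a finite CW pair $(W,X)$, put
\[
P_a(W,X)=M^X\times_{M_a^X}M_a^W,\qquad C_a(W,X)=C^*(W,X;G_a)[n_a+1].
\]
Thus $H_iC_a=H^{n_a+1-i}(W,X;G_a)$, and $\Omega^\infty C_a$ is the space of maps $W\to K(G_a,n_a+1)$ with a null-homotopy on $X$.
Composition with $\kappa_a$ gives a fiber sequence
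\[
P_a(W,X)\to P_{a-1}(W,X)\xrightarrow{o_a}\Omega^\infty C_a(W,X).
\]
Since $P_0=M^X$ and $P_N=M^W$, the following makes sense.

\begin{definition}
The shriek class of the restriction $M^W\to M^X$ is
\[
\sigma(W,X)=o_N^*\gamma_{C_N(W,X)}\cdots o_2^*\gamma_{C_2(W,X)}\cdot o_1^*\gamma_{C_1(W,X)}.
\]
For a cobordism $W\colon S\to S'$, put $Z(W)=\out_*\circ\sigma(W,S)^!$.
\end{definition}

The degree of $\sigma(W,X)$ is $d(W,X)=\sum_aw(C_a)=\sum_jm_j\dim H^j(W,X;\Q)$.
The class is homotopy invariant up to sign.
More generally, suppose $W'$ is the pushout of $W\leftarrow X\to X'$.
Then the two pairs have the same complexes $C_a$, and the tower for $(W',X')$ is pulled back from that for $(W,X)$. Hence
\begin{equation}\label{eq:pushout}
\sigma(W',X')=\pm\,\mathrm{res}^*\sigma(W,X),\qquad \mathrm{res}\colon M^{X'}\to M^X.
\end{equation}

\begin{proposition}\label{prop:cell}
For $j\geq1$, the space $\Omega^{j-1}M$ is Gorenstein of dimension $m_j$, and $\sigma(D^j,S^{j-1})$ restricts to a generator of $\D(\Omega^{j-1}M)$.
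\end{proposition}

\begin{proof}
Let $s_a\in\D(\Omega^{j-1}M_a)$ be the restricted class for the target $M_a$.
We show by induction that $s_a$ is a basis of this group.
If $n_a<j$, then $\Omega^{j-1}M_b$ and $\Omega^\infty C_b(D^j,S^{j-1})$ are discrete for all $b\leq a$, and $s_a=\pm1$.

Otherwise $p\colon\Omega^{j-1}M_a\to\Omega^{j-1}M_{a-1}$ has the connected fiber $F=K(G_a,n_a-j+1)$.
By construction $s_a=o^*\gamma_{C_a}\cdot p^*s_{a-1}$, where $o\colon F\to\Omega^\infty C_a$ is the restriction of $o_a$.
The fiber of $o$ over the base point is contractible.
So $o$ is an equivalence onto the base component, and $o^*\gamma_{C_a}$ generates $\D(F)$.
Lemma \ref{lem:mult}, applied to base components, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose $\sum r_n<\infty$, and take $k\geq j$ in the reduction above.
By Proposition \ref{prop:cell}, a generator of $\D(\Omega^{j-1}M)$ is the restriction of a shriek class for $c_j$.
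By Lemma \ref{lem:section} it is $\pi_1(M)$-invariant, so $M$ is $j$-Gorenstein.

Now let $\sum r_n=\infty$ and $k\geq2$, and let $F$ be the base component of $\Omega^{k-1}M$.
By Lemma \ref{lem:section} we must show $\D(F)=H^*(F;x_!\K)=0$.
It is enough that the cohomology of the universal cover $\tilde F$ with these coefficients vanishes.
The H-space $\tilde F$ is rationally a product of Eilenberg--MacLane spaces.
So $C_*(\Omega\tilde F)$ is quasi-isomorphic to a free graded commutative algebra $R=\wedge(z_1,z_2,\dots)$ with zero differential, on infinitely many generators of positive degree.
The cohomology in question is $\Ext_R(\K,R\otimes V)$ with $V=\K[\pi_1F]$.

Put $R_n=\wedge(z_1,\dots,z_n)$.
Since $\K=\colim_nR\otimes_{R_n}\K$, it suffices to show that the tower
\[
\Ext_{R_n}(\K,R\otimes V)=\Ext_{R_n}(\K,R_n)\otimes\wedge(z_{n+1},z_{n+2},\dots)\otimes V
\]
is pro-zero in each degree.
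Its $n$th term is concentrated in one resolution degree, the number of even elements among $z_1,\dots,z_n$.
The maps of the tower preserve the resolution degree, so we are done if this number is unbounded.
If it is bounded, the total homological degree of the line $\Ext_{R_n}(\K,R_n)$ tends to infinity.
Then the tower is eventually zero in each degree.
\end{proof}

From now on we take $\sigma_j=\sigma(D^j,S^{j-1})$.
The next proposition is the main step toward the gluing formula.

\begin{proposition}\label{prop:triple}
For finite complexes $X\subset Y\subset W$, we have $d(W,Y)+d(Y,X)\geq d(W,X)$.
The product $\sigma(W,Y)\cdot\sigma(Y,X)$ is $\pm\sigma(W,X)$ if equality holds, and is zero otherwise.
\end{proposition}

\begin{proof}
For $0\leq b\leq a\leq N$, put
\[
Q_{a,b}=M^X\times_{M_a^X}M_a^Y\times_{M_b^Y}M_b^W.
\]
Then $Q_{a,0}=P_a(Y,X)$, $Q_{N,b}=P_b(W,Y)$ and $Q_{a,a}=P_a(W,X)$.
For $b<a$, the map $Q_{a,b}\to Q_{a-1,b}$ is the fiber of the obstruction map to $\Omega^\infty C_a(Y,X)$.
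For $b>0$, the map $Q_{a,b}\to Q_{a,b-1}$ is the fiber of the obstruction map to $\Omega^\infty C_b(W,Y)$.
Equip these maps with the pullbacks of $\gamma_{C_a(Y,X)}$ and $\gamma_{C_b(W,Y)}$.

For $0<b<a$, the square
\[
\xymatrix{Q_{a,b}\ar[r]\ar[d]&Q_{a-1,b}\ar[d]\\ Q_{a,b-1}\ar[r]&Q_{a-1,b-1}}
\]
is a pullback, and both obstruction maps are defined on $Q_{a-1,b-1}$.
By (S2), the two products of classes around it agree up to sign.
So the product along a monotone lattice path from $(N,N)$ to $(0,0)$ in the region $b\leq a$ is independent of the path, up to sign.

The path through $(N,0)$ gives $\sigma(W,Y)\cdot\sigma(Y,X)$.
Compare it with the staircase made of the steps $Q_{a,a}\to Q_{a,a-1}\to Q_{a-1,a-1}$.
Such a step, with its two classes, is the pullback along $o_a$ of
\[
*\to\Omega^\infty C_a(W,Y)\to\Omega^\infty C_a(W,X).
\]
It therefore contributes $o_a^*(\gamma_{C_a(W,Y)}*\gamma_{C_a(Y,X)})$, the product being that of the triangle
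\begin{equation}\label{eq:triangle}
C_a(W,Y)\to C_a(W,X)\to C_a(Y,X).
\end{equation}
The defects of these triangles are nonnegative, with sum $d(W,Y)+d(Y,X)-d(W,X)$.
Now apply Proposition \ref{prop:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Let $W''=W'\circ W$. By \eqref{eq:pushout}, (S1) and (S3),
\[
Z(W')\circ Z(W)=\pm\,\out_*\circ\bigl(\sigma(W'',W)\cdot\sigma(W,S)\bigr)^!.
\]
So the formula in (3) follows from Proposition \ref{prop:triple}.
Summing \eqref{eq:defect} over the triangles \eqref{eq:triangle} gives
\[
d(W)+d(W')-d(W'')=\sum_{j\geq0}(r_j+2r_{j+2}+2r_{j+4}+\cdots)\rk\partial^j,
\]
which proves the criterion in (3).

Property (2) follows from \eqref{eq:pushout} and Definition \ref{def:handle}.
In (1), invariance is clear, and all $C_a$ vanish for a mapping cylinder.
For a disjoint union, apply \eqref{eq:pushout} and Proposition \ref{prop:triple} to $S_1\sqcup S_2\subset W_1\sqcup S_2\subset W_1\sqcup W_2$, where the degrees add.
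\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:relations}]
For (1), attach the handles one at a time.
Since $d$ is subadditive, $\sum h_jm_j=d(W)$ holds exactly when the degrees add at every step.

For positive boundary cobordisms, $H^0(W,S)=0$ and $H^{k+1}(W',S')\cong H_0(W',S'')=0$. Hence
\begin{equation}\label{eq:range}
\partial^j=0\quad\text{unless }1\leq j\leq k-1.
\end{equation}
The map $\partial^j$ factors through $H^j(S';\Q)$, so (2) follows.
\end{proof}

Finally, let $\cW\to B$ be a bundle over a connected CW complex, with fiber $W$ and with the diffeomorphisms relative to the boundary as structure group.
The lines $\D(C_a(W_b,S))$, $b\in B$, form local systems with monodromy $\pm1$, by Proposition \ref{prop:linear}.
Call $\cW$ \emph{orientable} if they are all trivial.
This always holds on a finite cover of $B$.

\begin{proposition}\label{prop:families}
An orientable family has an operation
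$Z(\cW)\colon H_*(B)\otimes H_*(M^S)\to H_*(M^{S'})$
of degree $-d(W)$, natural in $B$ up to sign and equal to $Z(W)$ over a point.
Let $\cW'\to B'$ be another orientable family, and glue the two over $B'\times B$.
If $d(W'\circ W)=d(W)+d(W')$, then $Z(\cW')\circ(1\otimes Z(\cW))=\pm Z(\cW'\circ\cW)$.
\end{proposition}

\begin{proof}
The spaces $\Omega^\infty C_a(W_b,S)$ form a fibration over $B$ with a zero section.
By the argument for Lemma \ref{lem:section}, $\gamma_{C_a}$ extends uniquely to a shriek class for this section.
So the definition of $\sigma(W,S)$ can be made fiberwise, and gives a class over $B\times M^S$.
If the degrees add, the products of the extended classes for \eqref{eq:triangle} restrict to $\pm\gamma_{C_a}$ on a fiber.
Hence the glued family is orientable, and by uniqueness these products are its extended classes, up to sign.
The proof of Proposition \ref{prop:triple} now applies over $B'\times B$.
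\end{proof}

\section{Computation of examples}\label{sec:examples}

A cancelling pair of handles of indices $j$ and $j+1$ forms a cylinder, and $\partial^j$ has rank one.
By Theorem \ref{thm:gluing}, the composite of their operations is $\pm\mathrm{id}$ if $r_j=r_{j+2}=\cdots=0$, and is zero otherwise.

Let $M$ be a compact connected Lie group of positive dimension.
Its rational homotopy is nonzero and lies in odd degrees.
So the cancellation holds for every even $j\leq k$, and handles of every index $1,\dots,k$ have nonzero operations on suitable manifolds.
If $k$ is even, the cases $j=0$ and $j=k$ show that the two discs provide a unit and a counit for the brane product and coproduct on $H_*(S^kM)$.
In particular the coproduct is injective.
For $k\geq4$ no such $M$ is $k$-connected, so these examples lie outside the range of \cite{Wa}.
On the other hand, a cancelling pair of indices $1$ and $2$ has composite zero.

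The operations also see torsion.
Let $M=K(\Z,n)$ with $n\geq k+1$, and let $W\colon S^k\to S^k$ be the complement of two open discs in a rational homology $(k+1)$-sphere $Y$.
The complex $C_1(W,S^k)$ has finite homology, concentrated in degrees at least $2$.
Hence both restrictions $M^W\to S^kM$ are isomorphisms on homology.
By Step 1 of Proposition \ref{prop:linear}, $Z(W)$ is the resulting automorphism of $H_*(S^kM)$ multiplied by
\[
\pm\prod_{j=1}^k|H^j(Y;\Z)|^{(-1)^{n-j}}.
\]
For $k=2$ and $n$ even, this factor is $\pm|H_1(Y;\Z)|$.

\section{Proof of Theorem \ref{thm:tqft}}\label{sec:tqft}

Condition (c) says that $r_j=r_{j+2}=\cdots=0$ for all $1\leq j\leq k-1$.
So it implies (a) by \eqref{eq:range} and Theorem \ref{thm:gluing}, and (a) clearly implies (b).
For the rest of this section, let $Z'$ be a projective theory as in (b).

\begin{lemma}\label{lem:odd}
If $k\geq2$, then $r_n=0$ for all odd $n$.
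\end{lemma}

\begin{proof}
Let $W\colon S^k\to S^1\times S^{k-1}$ consist of one $1$-handle.
It is cancelled by a $2$-handle, whose trace has positive boundary because $k\geq2$.
Thus $Z'(W)$ is injective, and so is the brane product $Z(W)$.

Let $u\in H_*(\Omega M)$ be the pullback of $\sigma_1$ to the base point.
By (S3), the value of $Z(W)$ on the class of a constant map is an image of $u$. So $u\neq0$.
Since $u$ is the image of $1$ under a module map $\K\to C_*(\Omega M)[m]$, it is annihilated by the augmentation ideal of $H_*(\Omega M)$.
In particular it is invariant under $\pi_1(M)$, which permutes the components of $\Omega M$ freely.
Hence $\pi_1(M)$ is finite.
If $r_n>0$ for some odd $n\geq3$, the theorems of Milnor--Moore and Poincar\'e--Birkhoff--Witt show that $H_*(\Omega M)$ is free over a polynomial subalgebra $\K[z]$ with $|z|=n-1$.
This contradicts $zu=0$.
\end{proof}

Assume now that $k\geq3$ and $\rho=\sum r_n>0$.
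We will show that a cobordism of trivial $2$-handles has too many symmetries to carry an injective operation.

\paragraph{The state spaces.}
By Lemma \ref{lem:odd}, $H^*(M;\Q)$ is a polynomial algebra.
So there is a map $M\to A=\prod_nK(\Z^{r_n},n)$ whose fiber is connected with finite homotopy groups.
The fibers of $M^S\to A^S$ have finitely many components, each with finite homotopy groups.
Hence the map
\[
\pi_0(M^S)\to\pi_0(A^S)=\bigoplus_nH^n(S;\Z^{r_n}),\qquad\phi\mapsto\bar\phi,
\]
is finite-to-one, and each component of $M^S$ has the homology of a finite connected cover of a component of $A^S$.
As $A^S$ is a topological abelian group, such covers do not change the homology, and translation identifies all components.
We obtain an isomorphism, natural for diffeomorphisms of $S$,
\begin{equation}\label{eq:state}
H_*(M^S)\cong\K[\pi_0(M^S)]\otimes\Lambda(S),\qquad
\Lambda(S)=\wedge\Bigl(\bigoplus_{n>j}H^j(S)\otimes\K^{r_n}\Bigr).
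\end{equation}
The summand with indices $n,j$ has degree $n-j$.

For a diffeomorphism $f$ of $S$ and a nonzero $v\in H_*(M^S)$, put
\[
\ell_f(v)=\min_{n\geq1}\dim\operatorname{span}\{f^{nt}v\mid t\in\Z\}\in\{1,2,\dots,\infty\}.
\]
Suppose that $H^*(S;\Z)$ is torsion-free and that $f$ acts on it by $1+e$ with $e^2=0$.
Extend $e$ to a derivation of $\Lambda(S)$, so that $f$ acts there by $\exp(e)$.
Write $v=\sum[\phi]\otimes u_\phi$, a finite sum with all $u_\phi\neq0$. Then
\begin{equation}\label{eq:length}
\ell_f(v)\leq l\iff e\bar\phi=0\text{ and }e^lu_\phi=0\text{ for all }\phi\text{ in the sum.}
\end{equation}
Indeed, if some $e\bar\phi\neq0$, then $\phi$ has an infinite orbit under each $f^n$, and $\ell_f(v)=\infty$.
Otherwise all sufficiently divisible powers $f^n$ fix these components $\phi$, and act on the $u_\phi$ by $\exp(ne)$.

\paragraph{The cobordism.}
Put $g=\rho+2$ and $S=\#^g(S^2\times S^{k-2})$.
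Attach $\rho$ trivial $2$-handles inside a ball of $S$ to get
\[
W\colon S\to S'=\#^{g+\rho}(S^2\times S^{k-2}).
\]
They are cancelled by $3$-handles, whose trace has positive boundary because $k\geq3$.
So $Z'(W)$ is injective.

Let $x_i\in H^2(S')$ and $\xi_i\in H^{k-2}(S')$ be the standard dual classes of the $i$th summand.
Let $L$ be the span of the $x_i$, and identify the span of the $\xi_i$ with $L^\vee$.
Write $L=L'\oplus L''$, where $L'$ is spanned by $x_1,\dots,x_g$ and $L''$ by the remaining $x_i$.
For $i\neq j$, define $e_{ij}$ on $H^*(S')$ by
\[
e_{ij}x_j=x_i,\qquad e_{ij}\xi_i=-\xi_j,
\]
and by zero on the other basis elements.

Each summand arises from a trivial $2$-handle.
For $j\leq g$ and $i\neq j$, slide the $i$th handle over the $j$th: move its attaching circle across the $2$-sphere of the $j$th summand and back to its original position.
That sphere has trivial normal bundle, so the framing is preserved.
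We obtain a diffeomorphism $f_{ij}$ of $W$ that acts on $H^*(S')$ by $1+e_{ij}$.
For $i>g$, it is the identity on $S$.
For $i\leq g$, it extends a diffeomorphism of $S$ that fixes the ball and acts on $H^*(S)$ by $1+e_{ij}$.

The axioms imply that $Z'(W)$ commutes with $f_{ij}$ up to a nonzero scalar.
Write $\ell_{ij}=\ell_{f_{ij}}$. Injectivity then gives
\begin{equation}\label{eq:preserved}
\ell_{ij}(Z'(W)v)=\ell_{ij}(v).
\end{equation}
Let $I$ be the set of pairs $(i,j)$ with $i\neq j$ and $j\leq g$ such that $j\geq2$ or $i>g$.

\begin{lemma}\label{lem:invariants}
If $0\neq v'\in H_*(M^{S'})$ and $\ell_{ij}(v')=1$ for all $(i,j)\in I$, then $\ell_{21}(v')\leq\rho+1$.
\end{lemma}

\begin{proof}
Write $v'=\sum[\phi]\otimes u_\phi$.
By \eqref{eq:length}, all $\bar\phi$ and $u_\phi$ are killed by the $e_{ij}$ with $(i,j)\in I$.
A cohomology class killed by $e_{g+1,1}$ and $e_{23}$ has zero coefficients at $x_1$ and $\xi_2$, so it is killed by $e_{21}$.
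Thus $e_{21}\bar\phi=0$, and it remains to show $e_{21}^{\rho+1}u_\phi=0$.

By \eqref{eq:state}, $\Lambda(S')$ is a direct sum of copies of the $GL(L)$-module
\[
\wedge(L\otimes V_1)\otimes\wedge(L^\vee\otimes V_2).
\]
Here $V_1$ and $V_2$ have dimension at most $\rho$, the degrees of $V_1$ are even, and those of $V_2$ have the parity of $k$.
An element $u$ of this module is a polynomial map from $(L^\vee)^{\dim V_1}$ to $\wedge(L^\vee\otimes V_2)$.
Suppose it is killed by the $e_{ij}$ with $i>g\geq j$.
Then it is equivariant for the group $U=1+\mathrm{Hom}(L',L'')$.

Since $\dim L''\geq\dim V_1$, the tuples with linearly independent $(L'')^\vee$-components are Zariski dense.
Each of them is moved into $((L'')^\vee)^{\dim V_1}$ by an element of $U$.
So restriction to this subspace is injective on $U$-equivariant maps.
It also commutes with $SL(L')$, which normalizes $U$.
Therefore the $U$-invariants of $\Lambda(S')$ embed, as an $SL(L')$-module, in a sum of copies of $\wedge((L')^\vee\otimes V_2)$.
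It suffices to prove $e_{21}^{\rho+1}u=0$ for an element $u$ of this last module that is killed by the $e_{ij}$ with $i\leq g$ and $2\leq j\leq g$.

If $k$ is odd, then $e_{21}^{\rho+1}=0$ on the whole module.
Indeed, a nonzero monomial has at most $\rho$ factors from $\xi_2\otimes V_2$, and $e_{21}$ removes one of them.

If $k$ is even, $u$ is a polynomial function on $(L')^{\dim V_2}$.
It is invariant under the group generated by the $1+te_{ij}$ with $j\geq2$, which is the stabilizer of $x_1$ in $SL(L')$.
Since $\dim V_2+1<g$, this group is transitive on the dense set of tuples that are linearly independent together with $x_1$.
So $u$ is constant, and $e_{21}u=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:tqft}]
We choose $v\in H_*(M^S)$ as follows.
If $r_n>0$ for some even $n\geq4$, take $0\neq a\in\K^{r_n}$ and $v=[\mathrm{const}]\otimes(x_1\otimes a)^{\rho+1}$.
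Otherwise $r_2>0$.
Then take $v=[\phi]\otimes1$, where $\phi$ is the composite of a map $S\to S^2$ representing $x_1$ and an element of infinite order in $\pi_2(M)$.

By \eqref{eq:length}, $\ell_{ij}(v)=1$ for all $(i,j)\in I$.
On the other hand, $\ell_{21}(v)$ is $\rho+2$ in the first case and infinite in the second.
This contradicts \eqref{eq:preserved} and Lemma \ref{lem:invariants}.
Hence $\rho=0$ when $k\geq3$.
Together with Lemma \ref{lem:odd}, this shows that (b) implies (c).
\end{proof}

\section{Proof of Lemma \ref{lem:sign}}\label{sec:sign}

In this section $\K$ is again an arbitrary field.
For a pointed space $F$ and $\gamma\in\D(F)$, consider the exterior square $\gamma\times\gamma\in\D(F\times F)$.
By (S2), it equals $\pm\gamma\cdot p^*\gamma$ for either projection $p\colon F\times F\to F$, and the transposition of the factors multiplies it by $(-1)^{|\gamma|}$.

\begin{lemma}\label{lem:square}
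If $F$ is a countable Gorenstein complex and $\gamma$ generates $\D(F)$, then $\gamma\times\gamma\neq0$.
\end{lemma}

\begin{proof}
Exhaust $F$ by finite subcomplexes $F_n$.
The kernel of $\D(F)\to\varprojlim H^*(F_n;x_!\K)$ is $\varprojlim^1$ of a tower of vector spaces $V_n$ of countable dimension.
We use the argument of Gray \cite{Gr} to see that it vanishes.
If the tower were not Mittag-Leffler, the images $V^i$ of $V_{n+i}$ in some $V_n$ would not stabilize.
Then $\varprojlim^1$ would surject onto the cokernel of $V_n\to\varprojlim_iV_n/V^i$, which has uncountable dimension.
This is impossible because $\dim\D(F)=1$.

So $\gamma$ restricts nontrivially to some $F_n$.
By the K\"unneth theorem for finite complexes, $\gamma\times\gamma$ restricts nontrivially to $F_n\times F_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
By Lemma \ref{lem:section}, a reflection multiplies $\sigma_j$ by a scalar $\epsilon$.
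Let $\gamma\in\D(\Omega^{j-1}M)$ be the restriction of $\sigma_j$, and let $d$ be its degree.
The space $\Omega^{j-1}M$ has the homotopy type of a countable complex, so $\gamma\times\gamma\neq0$.

Let $j=1$.
The pullback of $\Delta$ and $\{x\}\times M\to M\times M$ is a point.
Applying (S2) to $\sigma_1$ and to the pullback of $\gamma$ along the first projection gives $\gamma\cdot\sigma_1=\pm\gamma\times\gamma$.
The transposition multiplies the left side by $\epsilon$ and the right side by $(-1)^d$.
Hence $\epsilon=(-1)^d$.

Let $j\geq2$, and replace $\Omega^{j-1}M$ by a topological group $G$.
A reflection fixing the base point of $S^{j-1}$ induces the inversion of $G$, which therefore multiplies $\gamma$ by $\epsilon$.
Consider the automorphisms
\[
(x,y)\mapsto(x,xy),\qquad(x,y)\mapsto(y^{-1}x,y),\qquad(x,y)\mapsto(x,yx)
\]
of $G\times G$.
Each commutes with one of the projections $p$ and is the identity on its fiber over the unit.
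So each fixes $\gamma\times\gamma=\pm\gamma\cdot p^*\gamma$.
Applied in the order listed, they compose to $(x,y)\mapsto(y^{-1},x)$, which multiplies $\gamma\times\gamma$ by $(-1)^d\epsilon$.
Hence $\epsilon=(-1)^d$ in this case too.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} A.~Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.
\bibitem{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem{CM} D.~Chataur and L.~Menichi, \emph{String topology of classifying spaces}, J. Reine Angew. Math. 669 (2012), 1--45.
\bibitem{CG} R.~L.~Cohen and V.~Godin, \emph{A polarized view of string topology}, in Topology, geometry and quantum field theory, Cambridge Univ. Press, 2004, 127--154.
\bibitem{CHV} R.~L.~Cohen, K.~Hess and A.~A.~Voronov, \emph{String topology and cyclic homology}, Birkh\"auser, 2006.
\bibitem{CK} R.~L.~Cohen and J.~R.~Klein, \emph{Umkehr maps}, Homology Homotopy Appl. 11 (2009), 17--33.
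\bibitem{DGI} W.~G.~Dwyer, J.~P.~C.~Greenlees and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. 200 (2006), 357--402.
\bibitem{FHT88} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Gorenstein spaces}, Adv. Math. 71 (1988), 92--112.
\bibitem{FT} Y.~F\'elix and J.-C.~Thomas, \emph{String topology on Gorenstein spaces}, Math. Ann. 345 (2009), 417--452.
\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 31 (1981), no.~243.
\bibitem{GTZ} G.~Ginot, T.~Tradler and M.~Zeinalian, \emph{Higher Hochschild cohomology, Brane topology and centralizers of $E_n$-algebra maps}, arXiv:1205.7056.
\bibitem{Gr} B.~I.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966), 241--243.
\bibitem{Ki} M.~Kim, \emph{A pair of homotopy-theoretic version of TQFT's induced by a Brown functor}, arXiv:2006.10438.
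\bibitem{Kl} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001), 421--456.
\bibitem{La} A.~Lahtinen, \emph{A theory of twisted umkehr maps}, arXiv:2603.23776.
\bibitem{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Amer. Math. Soc., 2006.
\bibitem{Qu} F.~Quinn, \emph{Lectures on axiomatic topological quantum field theory}, in Geometry and quantum field theory, Amer. Math. Soc., 1995, 323--453.
\bibitem{Wa} S.~Wakatsuki, \emph{Coproducts in brane topology}, Algebr. Geom. Topol. 19 (2019), 2961--2988; numbering as in arXiv:1802.04973.
\bibitem{Wa2} S.~Wakatsuki, \emph{Nontrivial example of the composition of the brane product and coproduct on Gorenstein spaces}, arXiv:1902.10936.
\bibitem{Wa3} S.~Wakatsuki, \emph{New construction of the brane coproduct and vanishing of cup products on sphere spaces}, arXiv:1905.00644.
\end{thebibliography}

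\end{document}
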